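\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Bernstein inequalities beyond order two]
{Bernstein and Poincar\'e-type inequalities beyond order two
under nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every complete weighted Riemannian manifold of nonnegative Ricci curvature,
we show that $e^{-t(-\Delta)^{\alpha/2}}$ is a contraction on $L^q$, $q\ne2$,
if and only if $\alpha\le 1+\min\{q,q'\}$. Thus an $L^q$ maximum principle
survives beyond order two, with a threshold independent of the dimension and of
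the manifold. In the same range, endpoint included, we prove the frequency
localized Bernstein inequality and dimension-free Poincar\'e-type inequalities.
In $\R^d$ this answers a question of Wu and of Li and Sire. The main tool is a
sharp comparison between the heat flow across two level sets of a function and
one-dimensional Brownian motion. It yields a Stroock--Varopoulos inequality of
order $2<\alpha<3$ with the best constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $1<q<\infty$, $q'=q/(q-1)$ and $\Lambda=(-\Delta)^{1/2}$. The frequency
localized Bernstein inequality is the lower bound
\begin{align}\label{Bern}
Q_\alpha(f):=\int(\Lambda^\alpha f)\,|f|^{q-2}f\ \ge\ cN^\alpha\|f\|_q^q
\end{align}
for functions $f$ whose frequencies have size $N$. It is the step through which
dissipation enters $L^q$-based estimates in fluid dynamics. In $\R^d$ it is due
to Danchin \cite{Dan1,Dan2} and Planchon \cite{Pl} for $\alpha=2$. The
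fractional version was formulated by Wu \cite{Wu} and proved for $q>2$ by Chen,
Miao and Zhang \cite{CMZ}. Li \cite{Li} recast \eqref{Bern} as a decay estimate
for $e^{-t\Lambda^\alpha}$, treated all $0<\alpha\le2$ and $1<q<\infty$, and
obtained Poincar\'e-type inequalities on the torus in the same way.

These arguments rest on the positivity of the kernel of $e^{-t\Lambda^\alpha}$,
which is lost for $\alpha>2$, and the known results in that range are negative.
Langer and Maz'ya \cite{LM} proved that a differential operator of order greater
than two cannot generate a contraction semigroup on $L^q$, $q\neq2$. Prompted by
a question of Wu, Li and Sire \cite{LS} showed that for each $\alpha>2$ the
inequality \eqref{Bern} fails when $q$ is large or close to $1$. They asked
whether $Q_\alpha(f)$ can be negative for every $\alpha>2$ and every $q\ne2$.

We show that the answer is no, and we find the exact range. The phenomenon is
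not tied to the Fourier transform: it holds whenever the Ricci curvature is
nonnegative.

Throughout, $M$ is a complete connected $d$-dimensional Riemannian manifold
without boundary, $V\in C^\infty(M)$, and
\begin{align*}
d\mu=e^{-V}d\mathrm{vol},\qquad L=-\Delta+\nabla V\cdot\nabla,\qquad
\Ric_V=\Ric+\nabla^2V .
\end{align*}
We put $P_t=e^{-tL}$ and, from now on, $\Lambda=L^{1/2}$. Functions are real,
and norms and integrals refer to $\mu$. The condition $\Ric_V\ge0$ covers
$\R^d$, flat tori, spheres, Gauss space and every smooth positive log-concave
density on $\R^d$. Set
\begin{align*}
\alpha_q=1+\min\{q,q'\}.
\end{align*}

\begin{thm}[Heat flow estimate]\label{thm_main}
Assume $\Ric_V\ge0$. Let $1<q<\infty$, $q\ne2$, and $\alpha>0$. The estimate
\begin{align}\label{contr}
\|e^{-t\Lambda^\alpha}f\|_q\le\|f\|_q,\qquad\forall\,t\ge0,\ f\in L^2\cap L^q,
\end{align}
holds if and only if $\alpha\le\alpha_q$.
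\end{thm}

\begin{rem}
For $2<\alpha<3$ the admissible exponents are
$\alpha-1\le q\le\frac{\alpha-1}{\alpha-2}$. For instance $\alpha=5/2$ gives
$3/2\le q\le3$. For $\alpha\ge3$ only $q=2$ remains, in agreement with
\cite{LM}. The order $3$ is also the limit for the truncation $f\mapsto|f|$ to
act on $H^{\alpha/2}(\R^d)$; see Musina and Nazarov \cite{MN} and the references
there.
\end{rem}

\begin{rem}
No such result holds for general symmetric Markov semigroups. Let $L$ be the
generator on a path of three points with unit conductances and masses
$1,\epsilon,1$. Its eigenvalues are $0$, $1$ and $1+2/\epsilon$, and for
$f=(0,y,1)$ one finds
\begin{align*}
Q_\alpha(f)=\tfrac12+2(1+2/\epsilon)^{\alpha/2-1}
(y-\tfrac12)(y^{q-1}-\tfrac12).
\end{align*}
For any $\alpha>2$ and $q\ne2$ this is negative for a suitable $y\in(0,1)$ and
small $\epsilon$.
\end{rem}

The positive part of Theorem \ref{thm_main} comes from a quantitative
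inequality. Let $D_q$ be the domain of $L^2=L\circ L$ in $L^q(\mu)$. Define
\begin{gather}
\beta=\frac{\alpha-1}{q},\qquad\beta'=\frac{\alpha-1}{q'},\notag\\
\kappa=\frac{2}{\pi\beta^{\alpha}}\,\Gamma(1+\beta)\Gamma(1+\beta')
\cos\frac{\pi\beta}2\cos\frac{\pi\beta'}2,\label{kappa}\\
E_s(f)=\int_{\{f\neq0\}}|f|^{q-s}|\nabla f|^s\,d\mu.\notag
\end{gather}
Observe that $\alpha<\alpha_q$ means exactly that $\beta<1$ and $\beta'<1$.

\begin{thm}[Stroock--Varopoulos inequality beyond order two]\label{thm_SV}
Assume $\Ric_V\ge0$. Let $1<q<\infty$, $2<\alpha<3$ and $\alpha\le\alpha_q$.
There is $c=c(\alpha,q)>0$ such that, for every nonzero $f\in D_q$,
\begin{align}\label{SV}
Q_\alpha(f)\ge\kappa E_\alpha(f)+c\,\frac{E_1(f)^\alpha}{\|f\|_q^{q(\alpha-1)}}.
\end{align}
For $\alpha=\alpha_q$ we have $\kappa=0$ and the first term is omitted. For
$\alpha<\alpha_q$ we have $\kappa>0$, and on every $M$ it is the largest
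constant for which $Q_\alpha\ge\kappa E_\alpha$.
\end{thm}

At $\alpha=2$ formula \eqref{kappa} gives $\kappa=q-1$, which matches the
identity $Q_2=(q-1)E_2$. The second term in \eqref{SV} stays positive at the
endpoint, so the next two results hold in the closed range.

\begin{cor}[Frequency localized Bernstein inequality]\label{cor_Bern}
Assume $V=0$ and $\Ric\ge0$. Let $1<q<\infty$, $q\ne2$, and
$0<\alpha\le\alpha_q$. There is $c=c(d,\alpha,q)>0$ such that, for all $N>0$ and
all $f\in L^2\cap L^q$ with $1_{[0,N)}(\Lambda)f=0$,
\begin{align}\label{improved}
\|e^{-t\Lambda^\alpha}f\|_q\le e^{-ctN^\alpha}\|f\|_q,\qquad\forall\,t\ge0.
\end{align}
If also $f\in D_q$, then \eqref{Bern} holds. Conversely, if $M=\R^d$ and
$\alpha>\alpha_q$, then $Q_\alpha(f)<0$ for some Schwartz function $f$ with
$\hat f$ supported in an annulus $\{0<A_1\le|\xi|\le A_2\}$.
\end{cor}

\begin{cor}[Generalized Poincar\'e-type inequalities]\label{cor_Poin}
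Assume that $\Ric_V\ge0$, that $\mu(M)=1$, and that $L$ has spectral gap
$\lambda_1>0$. Let $1<q<\infty$, $q\ne2$, and $0<\alpha\le\alpha_q$. There is
$c>0$, depending only on $(\alpha,q)$, such that every $f\in L^2\cap L^q$ with
mean zero satisfies
\begin{align*}
\|e^{-t\Lambda^\alpha}f\|_q\le e^{-c\lambda_1^{\alpha/2}t}\|f\|_q,
\qquad\forall\,t\ge0.
\end{align*}
If also $f\in D_q$, then $Q_\alpha(f)\ge c\lambda_1^{\alpha/2}\|f\|_q^q$.
\end{cor}

An arbitrary lower curvature bound costs only an exponential factor. The
following applies in particular to every closed manifold.

\begin{thm}\label{thm_K}
Assume $\Ric_V\ge-K$ with $K\ge0$, and let $1<q<\infty$, $q\ne2$. If
$2<\alpha<\alpha_q$, there is $C=C(\alpha,q)$ such that
\begin{align*}
\|e^{-t\Lambda^\alpha}f\|_q\le e^{CK^{\alpha/2}t}\|f\|_q,
\qquad\forall\,t\ge0,\ f\in L^2\cap L^q.
\end{align*}
If $\alpha_q<\alpha<3$, no bound of the form $e^{At}\|f\|_q$ holds.
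\end{thm}

We do not know whether the first assertion extends to $\alpha=\alpha_q$ when
$K>0$.

The geometry enters through a single estimate. Let $\pi_t$ be the symmetric
measure $p_t(x,y)\,d\mu(x)\,d\mu(y)$ on $M\times M$, where $p_t$ is the kernel
of $P_t$. Let $Z$ be a standard Gaussian variable. For $K\in\R$ put
\begin{align*}
\tau(t)=\int_0^t\Bigl(\frac{K}{1-e^{-2Ks}}\Bigr)^{1/2}ds,
\end{align*}
with $\tau(t)=\sqrt{2t}$ when $K=0$.

\begin{thm}[Comparison with Brownian motion]\label{thm_comp}
Assume $\Ric_V\ge-K$ with $K\in\R$. Let $v:M\to\R$ be Lipschitz and $t>0$. For
all $a<b$,
\begin{align}\label{cross}
\pi_t\{v(x)\le a,\ v(y)>b\}\le\int_{\{a<v<b\}}
\E\Bigl(\frac{\tau(t)|\nabla v|Z}{b-a}-1\Bigr)_+d\mu.
\end{align}
Consequently, for every even convex function $\Xi$ with $\Xi(0)=0$,
\begin{align}\label{convex}
\iint\Xi(v(x)-v(y))\,d\pi_t\le\int\E\,\Xi\bigl(\tau(t)|\nabla v|Z\bigr)\,d\mu.
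\end{align}
\end{thm}

\begin{rem}
Equality holds in \eqref{cross} for $v(x)=x$ on $\R$. In Gauss space
$\tau(t)=\arccos e^{-t}$, and \eqref{convex} is what the Maurey--Pisier rotation
argument gives \cite{Pis}. The case $\Xi(r)=|r|$ on manifolds goes back to
Ledoux \cite{Led}. Its sharp form was derived by De Ponti and Mondino \cite{DM}
from the Bakry--Ledoux gradient bound, which is also our starting point. Those
proofs run the heat flow for the same time at all points. We run it for a time
that depends on the value of $v$.
\end{rem}

Here is how \eqref{cross} leads to \eqref{SV}. Write
$f^{\langle p\rangle}=|f|^p\sgn f$ and $g=f^{\langle q-1\rangle}$. For
$2<\alpha<4$, the form $Q_\alpha(f)$ is a positive superposition in $t$ of the
differences
\begin{align*}
t\langle Lf,g\rangle-\langle f-P_tf,g\rangle .
\end{align*}
So we need an \emph{upper} bound for the nonlocal form
$\langle f-P_tf,g\rangle$. This form is a positive superposition of the left
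sides of \eqref{cross}, and we are free to take for $v$ any increasing function
of $f$. We choose $v=f^{\langle1/\beta\rangle}$. Then nothing is lost for
$f=x^{\langle\beta\rangle}$ on the line, which is the power with
$f^{\langle q-1\rangle}\Lambda^\alpha f$ proportional to $1/|x|$. What remains
is a one-dimensional integral that changes sign at $\alpha=\alpha_q$. Critical
powers play a similar role in the $L^q$ Hardy inequality of Bogdan, Jakubowski,
Lenczewska and Pietruska-Pa{\l}uba \cite{BJLP}, where $\alpha<2$.

\subsubsection*{Notations}
We write $\gamma=\alpha/2$ and $\langle f,g\rangle=\int fg\,d\mu$. The Gaussian
isoperimetric profile $I:[0,1]\to[0,\infty)$ is defined by
$I(\mathbb P(Z>z))=\E[Z\,1_{\{Z>z\}}]$ for $z\in[-\infty,\infty]$. For $y\ge0$
put $\Psi(y)=\E(yZ-1)_+$. Restricting this expectation to $\{Z>z\}$ gives
\begin{align}\label{young}
yI(r)-r\le\Psi(y),\qquad 0\le r\le1.
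\end{align}

\section{Proof of main theorems}

We first list the standard facts that will be used. If $\Ric_V\ge-K$, then
$P_t1=1$, and for $h\in C_c^\infty(M)$,
\begin{align}
|\nabla P_th|&\le e^{Kt}P_t|\nabla h|,\label{bakry}\\
|\nabla P_th|&\le\tau'(t)\,I(P_th)\qquad\text{if }0\le h\le1.\label{BL}
\end{align}
See \cite{BGL} for these statements. The bound \eqref{BL} is due to Bakry and
Ledoux \cite{BL}; see also \cite{BGL2}.

By Stein \cite[Chapter III]{St}, $L$ is sectorial on $L^q$ of angle at most
$\frac\pi2|1-\frac2q|$. If $\alpha\le\alpha_q$ and $p=\min\{q,q'\}$, then
\begin{align*}
\gamma\Bigl|1-\frac2q\Bigr|\le\frac{(1+p)(2-p)}{2p}<1.
\end{align*}
The holomorphic functional calculus \cite[Chapter 3]{Ha} therefore shows that
$-L^\gamma$ generates a bounded analytic $C_0$-semigroup on $L^q$. It agrees
with $e^{-t\Lambda^\alpha}$ on $L^2\cap L^q$ and maps $L^q$ into $D_q$ for
$t>0$. In particular,
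\begin{align}\label{deriv}
\frac d{dt}\|e^{-t\Lambda^\alpha}f\|_q^q=-q\,Q_\alpha(e^{-t\Lambda^\alpha}f),
\qquad t>0,
\end{align}
and this also holds at $t=0$ if $f\in D_q$.

For $2<\alpha<4$ we have $\Gamma(-\gamma)>0$, and for $f\in D_q$ and
$g=f^{\langle q-1\rangle}$,
\begin{align}\label{bala}
Q_\alpha(f)=\frac1{\Gamma(-\gamma)}\int_0^\infty
\langle P_tf-f+tLf,\,g\rangle\,\frac{dt}{t^{1+\gamma}}.
\end{align}
Since
\begin{align}\label{dom}
\|P_tf-f+tLf\|_q\le\min\{t^2\|L(Lf)\|_q,\ 2t\|Lf\|_q\},
\end{align}
the form $Q_\alpha(f)$ is continuous in $\alpha$, and in $f$ for the graph norm
of $D_q$.

Let $\mathcal D=\{P_sh:\ s\ge0,\ h\in C_c^\infty(M)\}$. This set is dense in
$D_q$. Indeed, $P_sf\to f$ in $D_q$ as $s\to0$, and $P_s$ is bounded from $L^q$
to $D_q$. By \eqref{bakry}, each $f\in\mathcal D$ is smooth, and $f$,
$|\nabla f|$ and $Lf$ belong to $L^1\cap L^\infty$. Completeness provides
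cutoff functions with uniformly small gradients, so
\begin{align}\label{ibp}
\langle Lf,\chi\rangle=\int\nabla f\cdot\nabla\chi\,d\mu,\qquad
f\in\mathcal D,\ \chi\text{ bounded and Lipschitz}.
\end{align}
Taking $\chi=(|f|^{p-1}-1/n)_+\sgn f$ and letting $n\to\infty$, we get for
every $p>1$
\begin{align}\label{energy}
(p-1)\int_{\{f\ne0\}}|f|^{p-2}|\nabla f|^2\,d\mu
=\langle Lf,f^{\langle p-1\rangle}\rangle<\infty,\qquad f\in\mathcal D.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm_comp}]
Let $u=\min\{1,(b-v)_+/(b-a)\}$, so that $u=1$ on $\{v\le a\}$ and $u=0$ on
$\{v\ge b\}$. Fix $h\in C_c^\infty(\{v>b\})$ with $0\le h\le1$. For
$0\le\lambda\le1$ define $s(\lambda)\in[0,t]$ by
$\tau(s(\lambda))=\lambda\tau(t)$, and put $H_\lambda=P_{s(\lambda)}h$. Then
$s'(\lambda)=\tau(t)/\tau'(s(\lambda))$, so \eqref{BL} gives
\begin{align*}
\partial_\lambda H_\lambda=-s'(\lambda)LH_\lambda,\qquad
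s'(\lambda)|\nabla H_\lambda|\le\tau(t)I(H_\lambda).
\end{align*}
For $0<\epsilon<1$ let $\chi_\lambda=\min\{1,(u-\lambda)_+/\epsilon\}$. By
\eqref{ibp},
\begin{align}\label{step}
\int\chi_\lambda\,\partial_\lambda H_\lambda\,d\mu\le\frac{\tau(t)}\epsilon
\int_{\{\lambda<u<\lambda+\epsilon\}}|\nabla u|\,I(H_\lambda)\,d\mu.
\end{align}
Since $H_0=h$ vanishes wherever $u>0$, we have at every point
\begin{align*}
\int_0^1\chi_\lambda\,\partial_\lambda H_\lambda\,d\lambda
=\frac1\epsilon\int_{(u-\epsilon)_+}^{u}H_\lambda\,d\lambda.
\end{align*}
Integrate \eqref{step} over $0<\lambda<1$, and recall that $\nabla u=0$ almost
everywhere outside $\{0<u<1\}$. Using \eqref{young}, we obtain
\begin{align*}
\int_{\{u=1\}}\frac1\epsilon\int_{1-\epsilon}^1H_\lambda\,d\lambda\,d\mu
&\le\int_{\{0<u<1\}}\frac1\epsilon\int_{(u-\epsilon)_+}^u
\bigl(\tau(t)|\nabla u|I(H_\lambda)-H_\lambda\bigr)\,d\lambda\,d\mu\\
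&\le\int_{\{0<u<1\}}\Psi\bigl(\tau(t)|\nabla u|\bigr)\,d\mu.
\end{align*}
As $\epsilon\to0$ the left side tends to $\int_{\{v\le a\}}P_th\,d\mu$. Letting
$h$ increase to $1_{\{v>b\}}$ proves \eqref{cross}.

Now take $b=a+r$ with $r>0$ and integrate \eqref{cross} over $a\in\R$. By the
symmetry of $\pi_t$ and of $Z$, this gives \eqref{convex} for
$\Xi(y)=(|y|-r)_+$. The case $r=0$ follows by monotone convergence. Every
admissible $\Xi$ is a positive superposition of these functions.
\end{proof}

Next we compute the one-dimensional integral. Let $2<\alpha<\alpha_q$, so that
$0<\beta,\beta'<1$ and $\beta+\beta'=\alpha-1$. Define
\begin{align*}
\omega(a,b)&=\beta\beta'\bigl(|a|^{\beta-1}|b|^{\beta'-1}
+|a|^{\beta'-1}|b|^{\beta-1}\bigr),\\
m(r)&=\int_0^1\omega\bigl(1-\sigma r,\,1+(1-\sigma)r\bigr)\,d\sigma,\qquad r\ge0.
\end{align*}
The weight $\omega$ is symmetric, even, and homogeneous of degree $\alpha-3$.

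\begin{lem}\label{lem_const}
The function $m$ is bounded, $m(r)=2\beta\beta'+O(r^2)$ as $r\to0$, and
\begin{align*}
\int_0^\infty\bigl(m(0)-m(r)\bigr)r^{1-\alpha}\,dr
=\frac{\pi\beta^\alpha\kappa}{\Gamma(\alpha-1)\,|\sin(\pi\alpha/2)|}.
\end{align*}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem_const}]
The formula for $m$ defines a smooth function on $|r|<1$, and the substitution
$\sigma\to1-\sigma$ shows that it is even. Moreover
\begin{align*}
m(r)\le\frac{\beta\beta'}r\int_{1-r}^1
\bigl(|a|^{\beta-1}+|a|^{\beta'-1}\bigr)\,da.
\end{align*}
Thus $m$ is bounded and $m(r)=O(r^{\bar\beta-1})$ at infinity, where
$\bar\beta=\max\{\beta,\beta'\}>\alpha-2$. It follows that
\begin{align*}
G(z)=\int_0^\infty\bigl(m(r)-m(0)1_{\{r<1\}}\bigr)r^{-z}\,dr+\frac{m(0)}{1-z}
\end{align*}
is meromorphic for $\bar\beta<\operatorname{Re}z<3$, and that the integral in
the lemma equals $-G(\alpha-1)$.

For $\bar\beta<z<1$ we have
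\begin{align*}
G(z)=\int_0^\infty m(r)r^{-z}\,dr
=\iint_{a<1<b}\omega(a,b)(b-a)^{-z-1}\,da\,db.
\end{align*}
Put $a=yb$ and $\eta=z+2-\alpha>0$, and integrate first in $b$. With $B$
denoting the meromorphic Beta function, this gives
\begin{align*}
G(z)&=\frac1\eta\int_{-\infty}^1\omega(y,1)(1-y)^{-z-1}(1-y_+^\eta)\,dy\\
&=\frac{\beta\beta'}\eta\sum_{\nu=\beta,\beta'}
\bigl[B(\nu,-z)-B(\nu+\eta,-z)+B(\nu,z+1-\nu)\bigr].
\end{align*}
We continue this identity analytically to $z=\alpha-1$, where $\eta=1$. There
\begin{align*}
B(\nu,1-\alpha)-B(\nu+1,1-\alpha)=B(\nu,2-\alpha),
\end{align*}
and the reflection formula yields
\begin{align*}
G(\alpha-1)=\frac{\Gamma(1+\beta)\Gamma(1+\beta')}{\Gamma(\alpha-1)}
\Bigl[\frac{\sin\pi\beta+\sin\pi\beta'}{\sin\pi(\beta+\beta')}+1\Bigr].
\end{align*}
The bracket equals
$2\cos\frac{\pi\beta}2\cos\frac{\pi\beta'}2\big/\sin\frac{\pi\alpha}2$. Since
$\sin\frac{\pi\alpha}2<0$, the lemma follows from \eqref{kappa}.
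\end{proof}

\begin{proof}[Proof of inequality \eqref{SV}]
By elliptic regularity, convergence in $D_q$ implies convergence in
$W^{1,q}_{\mathrm{loc}}$. By Fatou's lemma it is therefore enough to treat
$f\in\mathcal D$. Assume first that $\alpha<\alpha_q$. Identity \eqref{energy}
with $p=q-\alpha+2>1$ gives
\begin{align}\label{finite}
E_\alpha(f)\le\|\nabla f\|_\infty^{\alpha-2}
\int_{\{f\ne0\}}|f|^{q-\alpha}|\nabla f|^2\,d\mu<\infty.
\end{align}
Let $v=f^{\langle1/\beta\rangle}$, which is Lipschitz. Then
\begin{align*}
f=v^{\langle\beta\rangle},\qquad g=v^{\langle\beta'\rangle},\qquad
|v|^{\alpha-1}=|f|^q.
\end{align*}
On $\{f\ne0\}$ put $\rho=|\nabla v|/|v|=|\nabla f|/(\beta|f|)$, and put
$\rho=0$ elsewhere.

\emph{Step 1: a fixed time.} If $v(x)<v(y)$, then
\begin{align*}
(f(y)-f(x))(g(y)-g(x))=\iint_{v(x)<a<b<v(y)}\omega(a,b)\,da\,db.
\end{align*}
Since $\pi_t$ is symmetric with marginals $\mu$, we obtain
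\begin{align}\label{levels}
\langle f-P_tf,g\rangle=\iint_{a<b}\omega(a,b)\,
\pi_t\{v(x)<a,\ v(y)>b\}\,da\,db.
\end{align}
Let
\begin{align*}
R_{a,b}(t)=\int_{\{a<v<b\}}\Psi\Bigl(\frac{\tau(t)|\nabla v|}{b-a}\Bigr)d\mu
-\pi_t\{v(x)<a,\ v(y)>b\}.
\end{align*}
By Theorem \ref{thm_comp}, $R_{a,b}(t)\ge0$. Put
$R(t)=\iint_{a<b}\omega(a,b)R_{a,b}(t)\,da\,db$.

At a point where $v>0$, substitute $a=v(1-\sigma r)$ and $b=v(1+(1-\sigma)r)$,
so that $da\,db=v^2r\,dr\,d\sigma$. This gives
\begin{align*}
\iint_{a<v<b}\omega(a,b)\,\Psi\Bigl(\frac{\tau(t)|\nabla v|}{b-a}\Bigr)da\,db
=|f|^q\int_0^\infty m(r)\,\E\bigl(\tau(t)\rho Z-r\bigr)_+\,dr.
\end{align*}
The same holds where $v<0$, by symmetry. Where $v=0$ we have $\nabla v=0$, and
both sides vanish. Hence \eqref{levels} becomes
\begin{align}\label{nonlocal}
\langle f-P_tf,g\rangle=\int|f|^q\int_0^\infty m(r)\,
\E\bigl(\tau(t)\rho Z-r\bigr)_+\,dr\,d\mu-R(t).
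\end{align}
All terms are finite, because $m$ is bounded, $E_2(f)<\infty$, and
\begin{align}\label{square}
\int_0^\infty\E(yZ-r)_+\,dr=\frac{y^2}4,\qquad y\ge0.
\end{align}
By \eqref{energy}, \eqref{square} and $m(0)=2\beta\beta'$,
\begin{align}\label{local}
t\langle Lf,g\rangle=t\beta\beta'\int|f|^q\rho^2\,d\mu
=\int|f|^q\int_0^\infty m(0)\,\E\bigl(\sqrt{2t}\,\rho Z-r\bigr)_+\,dr\,d\mu.
\end{align}

\emph{Step 2: integration in time.} We have
$\E Z_+^\alpha=2^{\gamma-1}\pi^{-1/2}\Gamma(\frac{\alpha+1}2)$. With the
duplication and reflection formulas, this gives
\begin{align*}
\frac1{\Gamma(-\gamma)}\int_0^\infty\E\bigl(\sqrt{2t}\,\rho Z-r\bigr)_+
\frac{dt}{t^{1+\gamma}}
&=\frac{2^{1+\gamma}\,\E Z_+^\alpha}{\Gamma(-\gamma)\,\alpha(\alpha-1)}\,
\rho^\alpha r^{1-\alpha}\\
&=\frac{\Gamma(\alpha-1)|\sin(\pi\alpha/2)|}{\pi}\,\rho^\alpha r^{1-\alpha}.
\end{align*}
By \eqref{finite} and Lemma \ref{lem_const} we may apply Fubini's theorem, and
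we obtain
\begin{align}\label{mainterm}
\frac1{\Gamma(-\gamma)}\int_0^\infty\!\!\int|f|^q\int_0^\infty
\bigl(m(0)-m(r)\bigr)\E\bigl(\sqrt{2t}\,\rho Z-r\bigr)_+\,dr\,d\mu\,
\frac{dt}{t^{1+\gamma}}=\kappa E_\alpha(f).
\end{align}
So far any lower curvature bound was allowed. We now take $K=0$, so that
$\tau(t)=\sqrt{2t}$. Combining \eqref{bala}, \eqref{nonlocal}, \eqref{local}
and \eqref{mainterm}, we arrive at
\begin{align}\label{identity}
Q_\alpha(f)=\kappa E_\alpha(f)
+\frac1{\Gamma(-\gamma)}\int_0^\infty R(t)\,\frac{dt}{t^{1+\gamma}}.
\end{align}

\emph{Step 3: the remainder.} Taking $r=1/2$ in \eqref{young} gives
$\Psi(y)\ge y/\sqrt{2\pi}-1/2$. Also
$\pi_t\{v(x)<a,\ v(y)>b\}\le\mu\{v>b\}$. Therefore, for $0<a<b$,
\begin{align*}
R_{a,b}(t)\ge\frac{\sqrt{t/\pi}}{b-a}\int_{\{a<v<b\}}|\nabla v|\,d\mu
-\mu\{v>a\}.
\end{align*}
For these $a,b$ we also have $\omega(a,b)\ge2\beta\beta'b^{\alpha-3}$. Multiply
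the last display by $2\beta\beta'b^{\alpha-3}$ and integrate over $0<a<b<2a$.
By homogeneity, the two terms become positive multiples of
$\sqrt t\int_{\{v>0\}}v^{\alpha-2}|\nabla v|\,d\mu$ and of
$\int_{\{v>0\}}v^{\alpha-1}\,d\mu$. The negative levels are treated in the same
way. Since $|v|^{\alpha-2}|\nabla v|=\beta^{-1}|f|^{q-1}|\nabla f|$, we get
\begin{align*}
R(t)\ge c_1\sqrt t\,E_1(f)-c_2\|f\|_q^q,
\end{align*}
where $c_1,c_2>0$ depend only on $(\alpha,q)$, continuously for
$\alpha\in(2,\alpha_q]$.

We may assume $E_1(f)>0$. Then $R(t)\ge c_2\|f\|_q^q$ whenever
$\sqrt t\ge2c_2\|f\|_q^q/(c_1E_1(f))$, and $R(t)\ge0$ for all $t$. Inserting
this in \eqref{identity} proves \eqref{SV} for $\alpha<\alpha_q$. For the
endpoint, drop the nonnegative term $\kappa E_\alpha(f)$ and let
$\alpha\uparrow\alpha_q$.
\end{proof}

The optimality statements all follow from the next lemma, which uses no
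curvature assumption.

\begin{lem}\label{lem_test}
Let $2<\alpha<3$ and $q>\alpha-1$, and let $\kappa$ be given by \eqref{kappa}.
\begin{enumerate}
\item If $\kappa<0$, then $Q_\alpha(f)/\|f\|_q^q$ is unbounded from below on
$C_c^\infty(M)\setminus\{0\}$.
\item If $\kappa'>\kappa>0$, then $Q_\alpha(f)<\kappa'E_\alpha(f)$ for some
$f\in C_c^\infty(M)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem_test}]
We start on the line. Note that $0<\beta<1$. Fix $\varphi\in C_c^\infty(\R)$
equal to $1$ near $0$, and for $s>-1$, $s\neq0$, put
\begin{align*}
F_s(x)=\int_0^\infty\xi^{s-1}\varphi(\xi)\sin(x\xi)\,d\xi.
\end{align*}
This function is smooth and odd. As $x\to+\infty$ it satisfies the classical
expansion \cite[Section 2.8]{Er}
\begin{align*}
F_s(x)=\Gamma(s)\sin\frac{\pi s}2\;x^{-s}+O(x^{-k})\quad\text{for every }k,
\end{align*}
which may be differentiated. For large $T$ let
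\begin{align*}
f_T(x)=F_{-\beta}(x)-T^\beta F_{-\beta}(x/T)
=\int_0^\infty\xi^{-1-\beta}\bigl(\varphi(\xi)-\varphi(T\xi)\bigr)
\sin(x\xi)\,d\xi.
\end{align*}
This is an odd Schwartz function. Since $\alpha-\beta=1+\beta'$,
\begin{align*}
\Lambda^\alpha f_T(x)=F_{1+\beta'}(x)-T^{-1-\beta'}F_{1+\beta'}(x/T).
\end{align*}
The leading coefficients of $F_{-\beta}$ and $F_{1+\beta'}$ are
\begin{align*}
A=\frac{\pi}{2\Gamma(1+\beta)\cos(\pi\beta/2)}>0,\qquad
\Gamma(1+\beta')\cos\frac{\pi\beta'}2=A\beta^\alpha\kappa.
\end{align*}
For $1\le x\le T$ and $\delta=x^{-1}+(x/T)^{1-\beta}$ we thus have
\begin{gather*}
f_T=x^\beta(A+O(\delta)),\qquad f_T'=\beta x^{\beta-1}(A+O(\delta)),\\
\Lambda^\alpha f_T=x^{-1-\beta'}(A\beta^\alpha\kappa+O(\delta)).
\end{gather*}
For $0\le x\le1$, both $f_T$ and $\Lambda^\alpha f_T$ are bounded uniformly in
$T$. For $x\ge T$ we have $|f_T|\le C_kT^\beta(x/T)^{-k}$ for every $k$, and
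$|\Lambda^\alpha f_T|\le CT^{-1-\beta'}$. As $\beta(q-1)=\beta'$, it follows
that
\begin{align*}
Q_\alpha(f_T)=2A^q\beta^\alpha\kappa\log T+O(1),\qquad
E_\alpha(f_T)\ge(2A^q\beta^\alpha-o(1))\log T.
\end{align*}
So for large $T$ the function $f=f_T$ satisfies $Q_\alpha(f)<0$ in case (1), and
$Q_\alpha(f)<\kappa'E_\alpha(f)$ in case (2).

To pass to $\R^d$, use $f(x_1)\chi(\epsilon x')$ with
$0\ne\chi\in C_c^\infty(\R^{d-1})$. After multiplication by $\epsilon^{d-1}$,
the value of $Q_\alpha$ tends to $\|\chi\|_q^qQ_\alpha(f)$ as $\epsilon\to0$, and
the value of $E_\alpha$ is at least $\|\chi\|_q^qE_\alpha(f)$. By the continuity
of $Q_\alpha$ and Fatou's lemma, we may then cut off. This gives
$f\in C_c^\infty(\R^d)$ with the same strict inequality.

Finally, take normal coordinates $x$ at a point $o\in M$, and set
$f_\epsilon(x)=f(x/\epsilon)$. In the variable $y=x/\epsilon$, the coefficients
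of $L_\epsilon=\epsilon^2L$ tend to those of $-\Delta$, uniformly for
$|y|\le2\epsilon^{-1/2}$. On the same set, the density of $\epsilon^{-d}\mu$
tends uniformly to $e^{-V(o)}$. Let $\zeta\in C_c^\infty(\{|y|<2\})$ equal $1$
near $0$, and put $U_\epsilon(t,y)=\zeta(\sqrt\epsilon\,y)\,e^{t\Delta}f(y)$.
Then $(\partial_t+L_\epsilon)U_\epsilon\to0$ in $L^q(\epsilon^{-d}\mu)$, locally
uniformly in $t$. By Duhamel's formula,
$e^{-tL_\epsilon}f-U_\epsilon(t)\to0$ in the same norm. Now \eqref{bala},
\eqref{dom} and dominated convergence show that
\begin{align*}
\epsilon^{\alpha-d}Q_\alpha(f_\epsilon)\to e^{-V(o)}Q_\alpha(f).
\end{align*}
Moreover
$\liminf\epsilon^{\alpha-d}E_\alpha(f_\epsilon)\ge e^{-V(o)}E_\alpha(f)$ and
$\|f_\epsilon\|_q^q=O(\epsilon^d)$. Both assertions follow.
\end{proof}

Part (2) of Lemma \ref{lem_test} completes the proof of Theorem \ref{thm_SV}.
Below we use Bochner's subordination formula: for $0<\alpha<\alpha_1$ there are
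probability measures $\nu_t$ on $(0,\infty)$ such that
\begin{align}\label{subord}
e^{-t\lambda^{\alpha}}=\int_0^\infty e^{-s\lambda^{\alpha_1}}\,d\nu_t(s),
\qquad\forall\,\lambda\ge0.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm_main}]
For $\alpha=\alpha_q$, the estimate \eqref{contr} follows from \eqref{SV} and
\eqref{deriv}. For smaller $\alpha$ it then follows from \eqref{subord}.

Suppose now that \eqref{contr} holds for some $\alpha>\alpha_q$. By duality we
may assume $q>2$, and by \eqref{subord} we may assume $\alpha<3$. Then
$\beta<1<\beta'<2$, so $\kappa<0$. For $f\in C_c^\infty(M)$, H\"older's
inequality and \eqref{contr} give
\begin{align*}
\langle f-e^{-t\Lambda^\alpha}f,\,f^{\langle q-1\rangle}\rangle\ge0.
\end{align*}
Dividing by $t$ and letting $t\to0$, with convergence in $L^2$, we get
$Q_\alpha(f)\ge0$. This contradicts part (1) of Lemma \ref{lem_test}.
\end{proof}

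\begin{proof}[Proof of Corollaries \ref{cor_Bern} and \ref{cor_Poin}]
Let $f\in\mathcal D$ and $T>0$. We use Jensen's inequality, the bound
$|a-b|^q\le2^{q-1}|a^{\langle q\rangle}-b^{\langle q\rangle}|$, and
\eqref{convex} with $v=f^{\langle q\rangle}$ and $\Xi(r)=|r|$. They give
\begin{align*}
\|f-P_Tf\|_q^q\le\iint|f(x)-f(y)|^q\,d\pi_T\le C_q\sqrt T\,E_1(f).
\end{align*}
Take $\alpha=\alpha_q$. By \eqref{SV},
\begin{align*}
\|f\|_q^{q(\alpha-1)}Q_\alpha(f)\ge c\,T^{-\gamma}\|f-P_Tf\|_q^{q\alpha},
\end{align*}
and this extends to all $f\in D_q$ by continuity.

Suppose that $X\subset L^2\cap L^q$ is a subspace, invariant under
$e^{-t\Lambda^\alpha}$, on which
\begin{align}\label{half}
\|P_Tf\|_q\le\tfrac12\|f\|_q.
\end{align}
Then $Q_\alpha(f)\ge c\,T^{-\gamma}\|f\|_q^q$ on $X\cap D_q$, with a smaller
$c$. By \eqref{deriv},
\begin{align*}
\|e^{-t\Lambda^\alpha}f\|_q\le\exp(-c\,T^{-\alpha/2}t)\,\|f\|_q,\qquad f\in X.
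\end{align*}
Formula \eqref{subord} carries this estimate from $\alpha=\alpha_q$ to every
smaller $\alpha$, with $c$ replaced by $c^{\alpha/\alpha_q}$. Differentiation at
$t=0$ gives the corresponding lower bound for $Q_\alpha$ on $X\cap D_q$. It
remains to verify \eqref{half} in the two cases.

In Corollary \ref{cor_Poin}, let $X$ consist of the functions with mean zero.
The operator $f\mapsto P_Tf-\int f\,d\mu$ has norm at most $e^{-\lambda_1T}$ on
$L^2$, and at most $2$ on $L^1$ and on $L^\infty$. By the Riesz--Thorin theorem,
\eqref{half} holds with $T=\max\{q,q'\}/\lambda_1$.

In Corollary \ref{cor_Bern}, let $X$ be defined by $1_{[0,N)}(\Lambda)f=0$. The
measure is doubling by Bishop--Gromov, and the heat kernel has Gaussian upper
bounds by Li and Yau \cite{LY}, with constants depending only on $d$. The
multiplier theorem \cite[Theorem 3.1]{DOS} then gives, for smooth $F$ vanishing
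near $0$,
\begin{align*}
\|F(L/N^2)\|_{L^q\to L^q}\le C(d,q)\max_{0\le k\le d+1}\,
\sup_{\lambda>0}\lambda^k|F^{(k)}(\lambda)|.
\end{align*}
Take $F(\lambda)=e^{-A\lambda}\psi(\lambda)$, where $\psi$ is smooth, vanishes on
$[0,1/2]$ and equals $1$ on $[1,\infty)$. On $X$ we have $P_{A/N^2}=F(L/N^2)$,
and the right side above tends to $0$ as $A\to\infty$. So \eqref{half} holds
with $T=A(d,q)/N^2$.

For the converse in Corollary \ref{cor_Bern}, consider the real Schwartz
functions with $\hat f\in C_c^\infty(\R^d\setminus\{0\})$. They are dense in
$L^2\cap L^q$, and $e^{-t\Lambda^\alpha}$ acts on them differentiably in $t$. If
$Q_\alpha$ were nonnegative on this class, then \eqref{contr} would follow by
differentiating $\|e^{-t\Lambda^\alpha}f\|_q^q$. By Theorem \ref{thm_main} this
is impossible for $\alpha>\alpha_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_K}]
Let $2<\alpha<\alpha_q$ and $f\in\mathcal D$, and keep the notation of the proof
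of \eqref{SV}. Since $1\le x/(1-e^{-x})\le1+x$ for $x>0$,
\begin{align*}
2t\le\tau(t)^2\le2t+4Kt^2.
\end{align*}
By \eqref{square} and the boundedness of $m$, replacing $\tau(t)$ by $\sqrt{2t}$
in \eqref{nonlocal} changes the integral by at most $CKt^2E_2(f)$. We also have
the trivial bound $\langle f-P_tf,g\rangle\le2\|f\|_q^q$. Hence
\begin{align*}
\langle f-P_tf,g\rangle\le{}&\int|f|^q\int_0^\infty m(r)\,
\E\bigl(\sqrt{2t}\,\rho Z-r\bigr)_+\,dr\,d\mu\\
&+C\min\{Kt^2E_2(f),\ \|f\|_q^q\}.
\end{align*}
By H\"older's inequality,
$E_2(f)\le E_\alpha(f)^{1/\gamma}\|f\|_q^{q(1-1/\gamma)}$. Using \eqref{bala},
\eqref{local} and \eqref{mainterm}, we obtain
\begin{align*}
Q_\alpha(f)&\ge\kappa E_\alpha(f)
-C\bigl(KE_2(f)\bigr)^{\gamma/2}\|f\|_q^{q(1-\gamma/2)}\\
&\ge\kappa E_\alpha(f)-CK^{\gamma/2}E_\alpha(f)^{1/2}\|f\|_q^{q/2}\\
&\ge-\frac{C^2}{4\kappa}K^{\gamma}\|f\|_q^q.
\end{align*}
This extends to $D_q$ by density, and \eqref{deriv} gives the first assertion.

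Now let $\alpha_q<\alpha<3$. By duality we may assume $q>2$, so that $\kappa<0$.
As in the proof of Theorem \ref{thm_main}, a bound $e^{At}\|f\|_q$ would imply
$Q_\alpha(f)\ge-A\|f\|_q^q$ on $C_c^\infty(M)$. This contradicts part (1) of
Lemma \ref{lem_test}.
\end{proof}

\end{document}
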